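\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ta}{\theta}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\R}{\mathsf{R}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\spec}{\operatorname{spec}}

\title{Positive inversion of the Pieri formula\\
for multivariate Bessel functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We invert the continuous Pieri formula of Jack theory by positive kernels, in rank two and in rank three. This proves the conjectured positivity of the product formula for Bessel functions of type $A_{N-1}$, for every $N$, when one argument has rank two and $\beta\ge1$, or has rank three and $\beta$ is an integer or at least $N-1$. In particular the conjecture holds for $N=4$ and all real $\beta\ge3$. In rank two we also extend to Jack polynomials the product formula of zonal polynomials.
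\end{abstract}

\section{Introduction}

In 1989 Stanley~\cite{St} conjectured that the Littlewood--Richardson coefficients of Jack polynomials are nonnegative, and even that they become polynomials with nonnegative coefficients in the parameter $\alpha$ after normalization. When one factor is indexed by a row, this can be read on the Pieri formula.

The Pieri formula was inverted by Jing and J\'ozefiak~\cite{JJ} for two rows, and by Lassalle and Schlosser~\cite{LS} in general. Every Littlewood--Richardson coefficient is therefore an explicit finite sum. But the inverse matrix has entries of both signs, and the sign of this sum is not visible.

The problem has a continuous form. Put $\beta=2/\alpha$. When the indexing partition becomes large, a Jack polynomial in $N$ variables degenerates to the multivariate Bessel function $F_N(a,s)$, with $a,s\in\R^N$~\cite{OO}. It is conjectured that for all $\beta>0$ and $a,b\in\R^N$ there is a probability measure $m_{a,b}$ with
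\begin{equation}\label{prod}
F_N(a,s)\,F_N(b,s)=\int F_N(c,s)\,m_{a,b}(dc)\qquad(s\in\R^N).
\end{equation}
This conjecture is discussed by R\"osler~\cite{Ro} in Dunkl theory, and by Gorin and Marcus~\cite{GM} in random matrix theory. It would follow from Stanley's. For $\beta=1,2,4$ the measure $m_{a,b}$ is the law of the spectrum of $A+B$, where $A,B$ are independent invariant real, complex or quaternion Hermitian matrices with spectra $a,b$. Thus \eqref{prod} says that such matrices can be added for every $\beta$, in the spirit of Edelman's ``ghosts''~\cite{Ed}.

Call \emph{rank} of $b$ the number $N-m$, where $m$ is the multiplicity in $b$ of its smallest or of its largest entry, whichever is greater. Outside the matrix cases, \eqref{prod} is classical for $N=2$, and known in rank one, where it amounts to the Pieri formula (see~\cite{FR,GM}). For $N=3$ its compact analogue has been treated by Bakry and Zribi~\cite{BZ}.

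Here we prove \eqref{prod}, for every $N$ and every $a$, in the following cases:
\begin{enumerate}
\item[(i)] $b$ has rank at most two, and $\beta\ge1$ is real;
\item[(ii)] $b$ has rank three, and $\beta$ is a positive integer, or a real number at least equal to $N-1$.
\end{enumerate}
This settles the conjecture for $N=4$ and $\beta\ge3$. As far as we know, these are the first results in rank three for values of $\beta$ which do not come from a division algebra. We fall short of the full conjecture: ranks larger than three are not treated, and neither is Stanley's discrete problem.

We start, as in~\cite{LS}, from the iterated Pieri formula, but we invert it by a positive kernel. Three tools are used. The first is that Hermitian matrices of size two make sense for every integer $\beta$, as vectors of a Lorentz space. The second is a convolution on the null cone of this space, which replaces the missing addition of column vectors. The third is an invariance of the iterated Pieri kernel under the Toda flow, which replaces the missing unitary group.

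Sections~\ref{seclor} and~\ref{secchain} develop these tools and make no use of symmetric functions. Section~\ref{secjack} collects what we need about Bessel functions, including their Pieri formula. This formula is inverted in Section~\ref{secinv} for integer $\beta$, and in Section~\ref{secreal} for real $\beta$. The product formula is deduced in Section~\ref{secmain}. Section~\ref{secmult} gives a multiplicative analogue for the Jack polynomials themselves, and Section~\ref{secrem} describes what is left open.

Throughout, $k=\beta/2=1/\alpha$. For $x\in\R^n$ we write $p_1(x)=\sum x_i$ and $\Delta(x)=\prod_{i<j}|x_i-x_j|$. The symbol $\E$ denotes expectation. A \emph{Dirichlet vector} $(D_1,\dots,D_n)$ has density proportional to $\prod D_i^{k-1}$ on the simplex $D_i>0$, $\sum D_i=1$.

\section{Matrices of size two}\label{seclor}

In this section and the next one, $\beta$ is a positive integer.

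\subsection{The Lorentz space}

Let $V$ be the space of triples $X=(x_1,x_2,\mathbf x)$ with $x_1,x_2\in\R$ and $\mathbf x\in\R^\beta$. We regard $X$ as a Hermitian matrix with diagonal entries $x_1,x_2$, and set
\begin{gather*}
\tr X=x_1+x_2,\qquad \det X=x_1x_2-\|\mathbf x\|^2,\qquad X^\#=(x_2,x_1,-\mathbf x),\\
\langle X,Y\rangle=x_1y_1+x_2y_2+2\,\mathbf x\cdot\mathbf y,\qquad [X,Y]=\langle X^\#,Y\rangle .
\end{gather*}
The form $[\,,\,]$ is symmetric, of signature $(1,\beta+1)$, and $[X,X]=2\det X$. Put $E_1=(1,0,\mathbf 0)$, $E_2=(0,1,\mathbf 0)$ and $I=E_1+E_2$. The eigenvalues of $X$ are the two roots of $\det(zI-X)$.

Let $K\cong O(\beta+1)$ be the group of isometries of $\langle\,,\,\rangle$ which fix $I$. It preserves $\tr$ and $\det$, and commutes with $\#$. Its orbits are spheres of dimension $\beta$, or points. By projecting a sphere on an axis we see that, if $X$ has eigenvalues $b_1,b_2$ and $g$ is uniform in $K$, the diagonal of $gX$ has the law of
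\begin{equation}\label{diag}
(D_1b_1+D_2b_2,\;D_2b_1+D_1b_2),
\end{equation}
where $(D_1,D_2)$ is a Dirichlet vector.

\subsection{A convolution on the null cone}

Let $\mathcal N=\{X:\det X=0,\ \tr X\ge0\}$. On $\mathcal N\times\mathcal N$ both forms are nonnegative, and $[X,Y]=0$ only if $X,Y$ are proportional. Define
\[\psi(x)=\sum_{n\ge0}\frac{x^n}{n!\,(k)_n}.\]
If $\ta$ is uniform on the unit sphere of $\R^\beta$, then $\E\,e^{2\mathbf x\cdot\ta}=\psi(\|\mathbf x\|^2)$. Writing $\eta$ for the first coordinate of $\ta$, we get Gegenbauer's formula (see~\cite{Ki})
\begin{equation}\label{geg}
\psi(x)\,\psi(y)=\E\,\psi\big(x+y+2\sqrt{xy}\,\eta\big)\qquad(x,y\ge0).
\end{equation}

For $X,Y\in\mathcal N$ we define a random vector $X*Y$. If $[X,Y]>0$, the orthogonal complement of $X$ and $Y$ for $[\,,\,]$ is negative definite of dimension $\beta$. We choose in it a vector $U$ uniformly on the sphere $[U,U]=-2[X,Y]$, and set
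\[X*Y=X+Y+U.\]
If $X=xW$ and $Y=yW$ with $W\in\mathcal N$, we set $X*Y=(x+y+2\sqrt{xy}\,\eta)W$.

\begin{Lemma}\label{null}
We have $X*Y\in\mathcal N$, and for all $\zeta\in\mathcal N$,
\[\psi(\langle X,\zeta\rangle)\,\psi(\langle Y,\zeta\rangle)=\E\,\psi(\langle X*Y,\zeta\rangle).\]
Moreover $\tr(X*Y)\le2\tr X+2\tr Y$.
\end{Lemma}

\begin{proof}
The proportional case is \eqref{geg}. Assume $[X,Y]>0$ and put $Z=X*Y$. Clearly $[Z,Z]=0$. Decompose $\zeta^\#=\la X+\mu Y+U'$, with $U'$ in the orthogonal complement. Then $x=\langle X,\zeta\rangle$ equals $\mu[X,Y]$, and $y=\langle Y,\zeta\rangle$ equals $\la[X,Y]$. Since $\zeta^\#$ is null, $[U',U']=-2xy/[X,Y]$. Hence $[U,U][U',U']=4xy$, and
\[\langle Z,\zeta\rangle=x+y+[U,U']\]
has the law of $x+y+2\sqrt{xy}\,\eta$. It lies between $0$ and $2x+2y$. Taking $\zeta=E_1,E_2$ gives the assertions about the trace, and \eqref{geg} gives the formula.
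\end{proof}

\begin{Remark}
For $\beta=1,2,4$ a null vector has the form $xx^*$, with $x$ a column, and $*$ is the addition of two columns with a random relative phase. Up to a sign in its argument, $\psi(\langle X,\zeta\rangle)$ is the kernel of the inversion operator of Kobayashi and Mano~\cite{KM}.
\end{Remark}

\subsection{Polynomial matrices with given determinant}

Let $P$ be a monic polynomial with real roots $\rho_1<\dots<\rho_{2n}$. Let $J_0,\dots,J_n$ be the intervals where $P>0$, from left to right. Denote by $\mathcal M_P$ the set of $V$-valued polynomials
\[M(z)=\big(u(z),\tilde u(z),\mathbf m(z)\big)=z^nI+\text{lower terms}\]
such that $\det M=P$, and $(-1)^{n-i}\tr M>0$ on $J_i$ for each $i$. The group $K$ acts on $\mathcal M_P$.

On $J_i$ the polynomial $u$ has the sign of $\tr M$. So it has exactly one root $\si_i$ in each $[\rho_{2i-1},\rho_{2i}]$. If no $\si_i$ is an endpoint, we may write
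\begin{equation}\label{sep}
\frac{\mathbf m(z)}{u(z)}=-\sum_{i=1}^n\frac{\ell_i\,\ta_i}{z-\si_i},\qquad
\ell_i=\frac{\sqrt{-P(\si_i)}}{|u'(\si_i)|},
\end{equation}
with unit vectors $\ta_i\in\R^\beta$. Conversely any $\si_i\in(\rho_{2i-1},\rho_{2i})$ and any unit vectors $\ta_i$ define an element of $\mathcal M_P$, with $\tilde u=(P+\|\mathbf m\|^2)/u$. These are separated variables of the kind used in~\cite{Sk}.

\begin{Lemma}\label{leray}
Let $d\ta_i$ be the uniform probability on the unit sphere. Then
\[\Delta(\si)^{2-2k}\prod_{i=1}^n|P(\si_i)|^{k-1}\,d\si_i\,d\ta_i\]
is a $K$-invariant measure on $\mathcal M_P$.
\end{Lemma}

\begin{proof}
Consider the map $M\mapsto\det M$, from the affine space of all polynomials $z^nI+\cdots$ to that of monic polynomials of degree $2n$. The set $\mathcal M_P$ is open and closed in a fibre. The map is a submersion along $\mathcal M_P$. Indeed by varying $\tilde u$ we obtain all multiples of $u$ of degree less than $2n$. By varying $u$ and $\mathbf m$ we obtain arbitrary values at the $\si_i$, because $M(\si_i)\ne0$, the roots of $P$ being simple.

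Hence the measure $\delta(\det M-P)\,dM$ is well defined on $\mathcal M_P$, and it is $K$-invariant. For each root $\rho$ of $P$, the first entry of $gM(\rho)$ is nonzero for almost all $g\in K$. So the set where some $\si_i$ is an endpoint is negligible.

We compute this measure. Divide $\det M-P$ by $u$. The quotient is $\tilde u$ plus terms free of $\tilde u$, and integrating its delta function eliminates $\tilde u$. The delta function of the remainder is
\[\Delta(\si)\prod_i\delta\big(\|\mathbf m(\si_i)\|^2+P(\si_i)\big).\]
Furthermore $du=\Delta(\si)\,d\si$ and $d\mathbf m=\Delta(\si)^{-\beta}\prod_i d\mathbf m(\si_i)$. Polar coordinates for the vectors $\mathbf m(\si_i)$ give the stated expression, up to a constant.
\end{proof}

\section{Interlacing chains}\label{secchain}

\subsection{Definitions}

For monic real-rooted polynomials we write $u\prec v$ if their roots are simple and strictly alternate, the largest being a root of $v$. A \emph{chain} is a sequence $u_0\prec u_1\prec\dots\prec u_r$. It is of type~I if all degrees are equal, and of type~II if the degree increases by one at each step. Only these two types are considered.

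Let $\si^j=(\si^j_1<\si^j_2<\cdots)$ be the roots of $u_j$, and put
\[w_j=p_1(\si^j)-p_1(\si^{j-1}),\qquad
\mathcal R_j=\prod_{i,l}|\si^{j-1}_i-\si^j_l|\qquad(1\le j\le r).\]
We fix $u_0$ and $u_r$, with no common root, and give the set of chains joining them the measure
\begin{equation}\label{pi}
d\pi=\prod_{j=1}^r\mathcal R_j^{\,k-1}\,\prod_{j=1}^{r-1}\Delta(\si^j)^{2-2k}\,d\si^j .
\end{equation}
We assume that $\pi$ has finite mass. For $1\le j\le r-1$ define $\ell_{ji}>0$ by
\begin{equation}\label{ell}
\ell_{ji}^{\,2}=\frac{u_{j-1}(\si^j_i)}{u_j'(\si^j_i)}\cdot\frac{-u_{j+1}(\si^j_i)}{u_j'(\si^j_i)} .
\end{equation}
Both factors are positive. Their sums over $i$ are the coefficients of $1/z$ in $u_{j-1}/u_j$ and $-u_{j+1}/u_j$, which are polynomials in the roots. Therefore the $\ell_{ji}$ are bounded in terms of the roots of $u_0$ and $u_r$.

We attach to each $\si^j_i$, for $1\le j\le r-1$, an independent uniform unit vector $\ta_{ji}\in\R^\beta$. We call $\hat\pi$ the resulting measure, and put
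\[\mathbf h_j=\sum_i\ell_{ji}\,\ta_{ji}.\]

Fix $j$, and the variables of all other levels. Outside a negligible set, $P=u_{j-1}u_{j+1}$ has simple roots. It has two roots between consecutive $\si^j_i$, and one root on each side of them. So the interlacing conditions on $\si^j$ read $\si^j_i\in(\rho_{2i-1},\rho_{2i})$. By \eqref{sep} the variables of level $j$ define a point $M_j\in\mathcal M_P$, and by Lemma~\ref{leray},
\begin{equation}\label{inv}
\text{\emph{the action of $K$ on $M_j$, all other levels being fixed, preserves $\hat\pi$.}}
\end{equation}
Inspecting the coefficient of $z^{n-1}$, where $n=\deg u_j$, we find
\begin{equation}\label{G}
M_j(z)=z^nI-z^{n-1}\big(p_1(\si^{j-1})I+G_j\big)+\cdots,\qquad G_j=(w_j,w_{j+1},\mathbf h_j).
\end{equation}
In particular $G_j$ is a $K$-equivariant function of $M_j$.

\subsection{Invariance under the Toda flow}

For $y\in\R^r$ and $t\in\R^{r-1}$ define
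\[\Phi(y,t)=\int e^{\,y\cdot w}\prod_{j=1}^{r-1}\prod_i\psi\big(t_j^2\,\ell_{ji}^{\,2}\big)\,d\pi,
\qquad\Phi(y)=\Phi(y,0).\]
By \eqref{inv} and \eqref{G}, the function $\Phi(y)$ is symmetric. Let $S(y,t)$ be the symmetric tridiagonal matrix with diagonal $y$ and off-diagonal $t$. The use of such matrices for general $\beta$ goes back to~\cite{DE}.

\begin{Theorem}\label{toda}
For every $r$ we have $\Phi(y,t)=\Phi(\spec S(y,t))$.
\end{Theorem}

\begin{proof}
Let $\xi_{ji}$ be the first coordinate of $\ell_{ji}\ta_{ji}$, and $h_j=\sum_i\xi_{ji}$. Then
\[\Phi(y,t)=\int e^{H}d\hat\pi,\qquad H=\sum_jy_jw_j+2\sum_jt_jh_j .\]
For $X\in V$ let $x$ be the first coordinate of $\mathbf x$. Let $g_\epsilon\in K$ conjugate the real symmetric matrix with entries $x_1,x_2,x$ by the rotation of angle $\epsilon$, and fix the other coordinates. Its generator is
\[(\dot x_1,\dot x_2,\dot x)=(2x,\,-2x,\,x_2-x_1).\]

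Let $g_\epsilon$ act on $M_j=(u_j,\tilde u_j,\mathbf m_j)$, and let $m_j$ be the first coordinate of $\mathbf m_j$. By \eqref{G},
\[\dot w_j=2h_j,\qquad\dot w_{j+1}=-2h_j,\qquad\dot h_j=w_{j+1}-w_j .\]
At a neighbouring level $j'=j\pm1$ the roots and unit vectors do not move, but $\ell_{j'l}^{\,2}$ is proportional to $u_j(\si^{j'}_l)$. Since $\dot u_j=2m_j$, we get $\dot\xi_{j'l}=\xi_{j'l}\,(m_j/u_j)(\si^{j'}_l)$. With \eqref{sep} this gives
\[\dot h_{j'}=q_{jj'},\qquad\text{where}\quad
q_{jj'}=\sum_{i,l}\frac{\xi_{ji}\,\xi_{j'l}}{\si^j_i-\si^{j'}_l}=-q_{j'j}.\]
The other terms of $H$ are constant.

At $\si^{j'}_l$ we have $\det M_j=0$, hence $m_j^2\le u_j\tilde u_j$. Thus $|\dot\xi_{j'l}|$ is at most the value of $\ell_{j'l}$ computed with $\tilde u_j$ in place of $u_j$. This is its value after applying $g_{\pi/2}$, so it is bounded. Therefore $H$ is uniformly Lipschitz in $\epsilon$, and we may differentiate under the integral sign. By \eqref{inv} we obtain, with $t_0=t_r=0$,
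\[\int\Big((y_j-y_{j+1})h_j+t_j(w_{j+1}-w_j)+t_{j+1}\,q_{j,j+1}+t_{j-1}\,q_{j,j-1}\Big)e^H d\hat\pi=0 .\]

Multiply by $2t_j$ and sum over $j$. The terms containing $q$ cancel. What remains says that $\Phi$ is constant along the solutions of
\[\dot t_j=t_j(y_j-y_{j+1}),\qquad\dot y_j=2(t_{j-1}^2-t_j^2).\]
This is the Toda flow~\cite{Mo}. It has the form $\dot S=SB-BS$, with $B$ antisymmetric tridiagonal and $B_{j,j+1}=t_j$, so it preserves the spectrum. The bounded function $\sum_j jy_j$ has derivative $2\sum_jt_j^2$. Hence $S$ tends to a diagonal matrix along some sequence of times, and the theorem follows.
\end{proof}

\section{Bessel functions}\label{secjack}

In this section $\beta>0$ is arbitrary. For Jack polynomials we follow~\cite[Ch.~VI, \S10]{Ma}.

\subsection{Basic properties}

Let $C_\la$ be the Jack polynomials of parameter $\alpha$, normalized by $\sum_{|\la|=m}C_\la=p_1^m$. In $n$ variables put $\Omega_\la=C_\la/C_\la(1^n)$ and
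\[F_n(a,s)=\sum_{l(\la)\le n}\frac{\Omega_\la(a)\,C_\la(s)}{|\la|!}.\]
Since the $C_\la$ have nonnegative coefficients, the series converges locally uniformly in $(a,s,\beta)$. The function $F_n$ is symmetric in the entries of each argument, and
\begin{gather}
F_n(a,s)=F_n(s,a)=F_n(-a,-s),\qquad F_n(a+x1^n,s)=e^{x\,p_1(s)}F_n(a,s),\label{sym}\\
F_n\big(a,(x,0,\dots,0)\big)=\E\,e^{x\sum D_ia_i},\qquad
\Omega_{(m)}(a)=\E\Big(\sum D_ia_i\Big)^m,\label{dir}
\end{gather}
where $D$ is a Dirichlet vector.

We use two published formulas. The first is the branching rule~\cite{OO,GK}. For $c_1<\dots<c_{n+1}$ it states that
\begin{multline}\label{branch}
F_{n+1}\big(c,(s,y)\big)=\frac{\Gamma((n+1)k)}{\Gamma(k)^{n+1}}\,\Delta(c)^{1-2k}\\
\times\int F_n(\tau,s)\,e^{y(p_1(c)-p_1(\tau))}\,\Delta(\tau)\prod_{i,l}|c_i-\tau_l|^{k-1}d\tau,
\end{multline}
the integral being over $c_i<\tau_i<c_{i+1}$. By iteration, $F_n(c,\cdot)$ is the Laplace transform of a probability measure on the convex hull of the permutations of $c$. In particular $F_n>0$ for real arguments.

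The second is a Laplace integral. For $r\le N$ there is a constant multiple $L$ of the measure $\Delta(b)^{2k}\prod_jb_j^{k(N-r+1)-1}db$ on $0<b_1<\dots<b_r$ such that, whenever $\min y_j>\max|s_i|$,
\begin{equation}\label{lap}
\int F_r(b,-y)\,F_N\big((b,0^{N-r}),s\big)\,L(db)=\prod_{i=1}^N\prod_{j=1}^r(y_j-s_i)^{-k}.
\end{equation}
This is the Laplace transform of Jack polynomials~\cite{BF,BR}, namely
\[\int F_r(b,-y)\,C_\la(b)\,L(db)=\prod_i\big(k(N-i+1)\big)_{\la_i}\;C_\la(1/y)\prod_jy_j^{-kN},\]
summed by means of the Cauchy identity.

\subsection{Pieri formula}

For $a_1<\dots<a_N$, consider on $a_1<c_1<\dots<a_N<c_N$ the measure
\[Q(a,dc)=\Gamma(k)^{-N}\Delta(a)^{1-2k}\Delta(c)\prod_{i,l}|a_i-c_l|^{k-1}dc .\]
Define $\gamma_i>0$ by
\[\prod_i\frac{z-c_i}{z-a_i}=1-\sum_i\frac{\gamma_i}{z-a_i}.\]
Then $\sum\gamma_i=p_1(c)-p_1(a)$, and Cauchy's determinant gives (see~\cite{FR})
\begin{equation}\label{gam}
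Q(a,dc)=\Gamma(k)^{-N}\prod_i\gamma_i^{k-1}d\gamma_i .
\end{equation}
The continuous Pieri formula is known. We recall how it follows from \eqref{branch}.

\begin{Lemma}\label{pieri}
For $y>\max s_i$ we have
\[\int F_N(c,s)\,e^{-y(p_1(c)-p_1(a))}\,Q(a,dc)=F_N(a,s)\prod_{i=1}^N(y-s_i)^{-k}.\]
\end{Lemma}

\begin{proof}
We may assume $s_1<\dots<s_N$. We compute in two ways the limit of
\[\frac{\Gamma(k)}{\Gamma((N+1)k)}\,x^{kN}e^{-xy}\,F_{N+1}\big((a,x),(s,y)\big)\qquad(x\to+\infty).\]
With $c=(a,x)$, formula \eqref{branch} gives the left-hand side. Indeed the integrand decays exponentially in $\tau_N$, so the range $\tau_N>x/2$ is negligible, and dominated convergence applies elsewhere. Now exchange the two arguments and apply \eqref{branch} with $c=(s,y)$. The integral concentrates at $\tau=s$, and the substitution $\tau_i=s_i+v_i/x$ gives the right-hand side.
\end{proof}

Let $\Pi_k=\prod_{j=1}^rQ(\si^{j-1},d\si^j)$. This is a measure on chains of type~I with $\si^0=a$ and a free end $c=\si^r$. Iterating the lemma we get, for $\min y_j>\max s_i$,
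\begin{equation}\label{iter}
\int F_N(c,s)\,e^{-y\cdot w}\,d\Pi_k=F_N(a,s)\prod_{i,j}(y_j-s_i)^{-k}.
\end{equation}
For fixed $c$, the measure $\Pi_k$ induces a multiple of \eqref{pi} on the intermediate levels. By \eqref{gam} this measure is finite for almost every $c$.

Comparing \eqref{iter} with \eqref{lap}, we see what inverting the Pieri formula means here. The exponential $e^{y\cdot w}$ must be replaced by a superposition of functions $F_r(b,y)$. We shall do this with positive weights.

\section{Inversion for integer $\beta$}\label{secinv}

Let $\beta$ be a positive integer. To each chain with $r=2$ or $r=3$ we attach a random vector $b\in\R^r$, with entries in increasing order.

For $r=2$, let $b$ be the spectrum of $G_1$. Explicitly,
\begin{equation}\label{b2}
b_1+b_2=w_1+w_2,\qquad b_1b_2=w_1w_2-\Big\|\sum_i\ell_{1i}\,\ta_{1i}\Big\|^2 .
\end{equation}

For $r=3$ we need a substitute for Hermitian matrices of size three. It is the set $\mathcal X=V\times\mathcal N\times\R$. The spectrum of $\mathbf S=(Y,\zeta,y)\in\mathcal X$ is by definition the list of roots of
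\begin{equation}\label{chi}
\chi_{\mathbf S}(z)=(z-y)\det(zI-Y)-\langle(zI-Y)^\#,\zeta\rangle .
\end{equation}
This polynomial is invariant under the diagonal action of $K$ on $(Y,\zeta)$. Using first $K$, then the stabilizer $O(\beta)$ of $E_2$, we can bring $\mathbf S$ to the form
\begin{equation}\label{normal}
Y=\big(y_1,y_2,(t_1,0,\dots,0)\big),\qquad\zeta=t_2^2E_2,\qquad y=y_3 .
\end{equation}
Then $\chi_{\mathbf S}$ is the characteristic polynomial of the tridiagonal matrix $S(y,t)$. In particular its roots are real.

Given a chain, let $\tau_1<\dots<\tau_n$ be the roots of $u_2$, and put
\begin{equation}\label{W}
W_l=-\frac{u_3(\tau_l)}{u_2'(\tau_l)^2}\,M_1(\tau_l)^\# .
\end{equation}
Since $\det M_1=u_0u_2$, we have $\det W_l=0$. By \eqref{ell},
\begin{equation}\label{W2}
\langle W_l,E_2\rangle=\ell_{2l}^{\,2}>0,
\end{equation}
so $W_l\in\mathcal N$. With independent choices at each step, define
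\[Z_1=W_1,\qquad Z_l=Z_{l-1}*W_l,\qquad\mathbf G=(G_1,Z_n,w_3)\in\mathcal X,\]
and let $b=\spec\mathbf G$.

In both cases $b$ is bounded in terms of the roots of $u_0$ and $u_r$. For $r=3$ this follows from Lemma~\ref{null}, since \eqref{W2} bounds one diagonal entry of $W_l$, and the action of $K$ exchanges it with the other.

\begin{Theorem}\label{invert}
Let $r=2$ or $3$. For chains of either type and all $y\in\R^r$, we have
\[\int e^{\,y\cdot w}\,d\pi=\int\E\,F_r(b,y)\,d\pi .\]
\end{Theorem}

\begin{proof}
Let $r=2$. By \eqref{inv} the law of $G_1$ is $K$-invariant. So given $b$, its diagonal $w$ has the law \eqref{diag}. By \eqref{branch} the Laplace transform of this law is $F_2(b,y)$.

Let $r=3$. We introduce on $\mathcal X$ the symmetric kernel
\[\mathcal K\big((Y,\zeta,y),(G,Z,w)\big)=e^{\langle Y,G\rangle+yw}\,\psi(\langle\zeta,Z\rangle).\]

\emph{First step.} We claim that for all $\mathbf S=(Y,\zeta,y_3)\in\mathcal X$,
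\begin{equation}\label{four}
\int\E\,\mathcal K(\mathbf S,\mathbf G)\,d\pi=\Phi(\spec\mathbf S).
\end{equation}
By Lemma~\ref{null} the left-hand side equals
\[\int e^{\langle Y,G_1\rangle+y_3w_3}\prod_l\psi(\langle\zeta,W_l\rangle)\,d\hat\pi .\]
The vectors $G_1$ and $W_l$ are $K$-equivariant functions of $M_1$. By \eqref{inv} this integral is therefore $K$-invariant in $(Y,\zeta)$, and we may assume \eqref{normal}. By \eqref{W2} it is then $\Phi(y,t)$. Theorem~\ref{toda} gives \eqref{four}.

\emph{Second step.} Fix $y_1<y_2<y_3$, and consider the chains of type~II with $u_0=1$ and $u_3=\prod(z-y_i)$. Normalize their measure \eqref{pi} to a probability, and let $\mu_y$ be the corresponding law of $\mathbf G$. By \eqref{branch} the function $\Phi$ of these chains is $F_3(y,\cdot)$. So \eqref{four} reads
\begin{equation}\label{orb}
\int\mathcal K(\mathbf S,\mathbf S')\,\mu_y(d\mathbf S')=F_3(y,\spec\mathbf S).
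\end{equation}

We check that $\mu_y$ is carried by elements of spectrum $y$. For these chains $M_1(z)=zI-G_1$ and $\det M_1=u_2$. The vectors $A_l=M_1(\tau_l)^\#/u_2'(\tau_l)$, $l=1,2$, are null, of trace one, and $A_1+A_2=I$. Hence $A_1^\#=A_2$ and $\langle A_l,A_{l'}\rangle=\delta_{ll'}$. By \eqref{W} we have $W_l=-A_l\,u_3(\tau_l)/u_2'(\tau_l)$. In $Z_2=W_1+W_2+U$ the vector $U$ is orthogonal to $A_1$ and $A_2$ for both forms. Therefore
\[\chi_{\mathbf G}(\tau_l)=-u_2'(\tau_l)\,\langle A_l,Z_2\rangle=u_3(\tau_l)\qquad(l=1,2).\]
The monic cubics $\chi_{\mathbf G}$ and $u_3$ also have the same coefficient of $z^2$, since $\tr G_1+w_3=p_1(y)$. Thus they are equal.

\emph{Third step.} Return to the original chains. By \eqref{orb}, the symmetry of $\mathcal K$, and \eqref{four},
\[\int\E\,F_3(y,b)\,d\pi
=\int\!\!\int\E\,\mathcal K(\mathbf S,\mathbf G)\,d\pi\,\mu_y(d\mathbf S)
=\int\Phi(\spec\mathbf S)\,\mu_y(d\mathbf S)=\Phi(y).\]
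All integrands are bounded, so the exchange of integrals is legitimate. The identity extends to all $y$ by symmetry and continuity.
\end{proof}

\section{Extension to real $\beta$}\label{secreal}

We now consider the chains of type~I and degree $N\ge r$ issued from $a$. We shall see that $b$ depends on the dimension $\beta$ only through some exponents.

For real $\beta>m$, let $B_m$ be the probability law on the unit ball of $\R^m$ with density proportional to $(1-\|x\|^2)^{k-1-m/2}$. When $\beta$ is an integer, it is the law of the first $m$ coordinates of a uniform unit vector of $\R^\beta$. Put
\[\beta_0=1\quad\text{if }r=2,\qquad\beta_0=N-1\quad\text{if }r=3 .\]

\begin{Lemma}\label{param}
There are integers $m_1,\dots,m_p\le\beta_0$, and a Borel function of the chain and of $x_1,\dots,x_p$, all independent of $\beta$, with the following property. For every integer $\beta>\beta_0$, if the $x_i$ are independent with laws $B_{m_i}$, the value of this function has the law of $b$ given the chain.
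\end{Lemma}

\begin{proof}
For $r=2$, the norm in \eqref{b2} has the law of $R_N$, where
\begin{equation}\label{flight}
R_1=\ell_{11},\qquad R_i^2=R_{i-1}^2+\ell_{1i}^{\,2}+2R_{i-1}\ell_{1i}\,x_i,
\end{equation}
and the $x_i$ have law $B_1$.

Let $r=3$. For $2\le l\le N+1$ consider the list
\[\mathcal L_l=(I,G_1,Z_{l-1},W_l,\dots,W_N)\]
and its Gram matrix for $[\,,\,]$. By \eqref{chi}, $b$ is a function of $w_3$ and of the Gram matrix of $\mathcal L_{N+1}$.

The Gram matrix of $\mathcal L_2$ is a function of the chain and of the scalar products of $\ta_{11},\dots,\ta_{1N}$. By orthonormalization these vectors may be replaced by $(x_i,\sqrt{1-\|x_i\|^2},0,\dots,0)$, with $x_i$ of law $B_{i-1}$.

Each list spans a space of dimension at most $N+1$. For $l\ge3$ this is seen by counting. For $l=2$, observe that $M_1(z)-u_2(z)I$ has degree less than $N$. By interpolation at the $\tau_i$, the vector $G_1$ is a combination of $I,W_1,\dots,W_N$.

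So for $l\le N$ we can include $\mathcal L_l$ in a subspace of signature $(1,N)$. In this subspace the orthogonal complement of $Z_{l-1}$ and $W_l$ has dimension $N-1$. Choose in it an orthonormal basis whose products with the list are Borel functions of the Gram matrix. The Gram matrix of $\mathcal L_{l+1}$ depends on the random vector $U$ only through the $N-1$ coordinates of its direction in this basis. These have law $B_{N-1}$, independently of the previous steps. If $Z_{l-1}$ and $W_l$ are proportional, we use instead the first coordinate of a variable of law $B_{N-1}$ as $\eta$.
\end{proof}

For real $\beta>\beta_0$ we take Lemma~\ref{param} as the definition of $b$. The laws $B_m$ have the same negligible sets for all $\beta$, so $b$ is still bounded when $c$ is bounded.

\begin{Theorem}\label{real}
Let $r=2$ or $3$, and let $\beta$ be a positive integer or a real number larger than $\beta_0$. For all $y\in\R^r$ and every bounded Borel function $\phi$ with bounded support,
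\[\int\phi(c)\,e^{\,y\cdot w}\,d\Pi_k=\int\phi(c)\,\E\,F_r(b,y)\,d\Pi_k .\]
\end{Theorem}

\begin{proof}
For integer $\beta$, integrate Theorem~\ref{invert} with respect to $c$.

Now fix $k_0>\beta_0/2$. Both sides are entire in $y$, so it is enough to compare one Taylor coefficient at a time. A Taylor coefficient of $e^{y\cdot w}-F_r(b,y)$ is a polynomial in $w$ and $b$, whose coefficients are rational in $k$ with no positive pole. After clearing denominators it becomes a polynomial $f(w,b,k)$.

Let $\mu_k$ be the joint measure of the chain and of the $x_i$, restricted to the support of $\phi$. It is finite for $k\ge k_0$. On this set the variables $\gamma$ of \eqref{gam} are bounded by some constant $C$. Hence $\mu_k$ is a positive constant times $\varrho^{k-k_0}\mu_{k_0}$, where
\[\varrho=\prod(\gamma/C)\prod_i(1-\|x_i\|^2)\in(0,1].\]
The function
\[k\longmapsto\int\phi(c)\,f(w,b,k)\,\varrho^{k-k_0}\,d\mu_{k_0}\]
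is holomorphic for $\operatorname{Re}k>k_0$, continuous up to the boundary, and of polynomial growth. It vanishes at all large integers. By Carlson's theorem it is identically zero, and in particular it vanishes at $k_0$.
\end{proof}

\section{Main result}\label{secmain}

\begin{Theorem}\label{main}
Let $N\ge2$ and $a,b\in\R^N$. Assume that
\begin{enumerate}
\item[(i)] either $b$ has rank at most two, and $\beta\ge1$;
\item[(ii)] or $b$ has rank three, and $\beta$ is a positive integer or $\beta\ge N-1$.
\end{enumerate}
Then there is a probability measure $m_{a,b}$, carried by
\begin{equation}\label{supp}
\min a+\min b\le c_1\le\dots\le c_N\le\max a+\max b,
\end{equation}
such that for all $s$,
\[F_N(a,s)\,F_N(b,s)=\int F_N(c,s)\,m_{a,b}(dc).\]
\end{Theorem}

\begin{proof}
Suppose first that a probability measure on ordered vectors satisfies \eqref{prod} for all $s$ with rational entries. Take $s=(x,0,\dots,0)$ with $x>0$. By \eqref{dir} the left-hand side is at most $e^{x(\max a+\max b)}$, whereas for each $\epsilon>0$ there is a constant $C_\epsilon>0$ with
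\[F_N(c,s)\ge C_\epsilon\,e^{x(c_N-\epsilon(c_N-c_1))}.\]
Letting $x\to+\infty$ we get the upper bound in \eqref{supp}, and the lower bound is similar. Then \eqref{prod} holds for all $s$ by continuity. By weak compactness, it also follows that the set of $(a,b,\beta)$ for which $m_{a,b}$ exists is closed.

We may thus assume that the entries of $a$ are distinct, and that $\beta$ is as in Theorem~\ref{real}, with $r=2$ in case (i) and $r=3$ in case (ii). By \eqref{sym} it is enough to treat second arguments $(b,0^{N-r})$ with $b\in\R^r$ nonnegative, and by closedness, only $L$-almost all such $b$.

Let $\Lambda(db,dc)$ be the joint measure of $b$ and $c$ under $\Pi_k$. It is positive. Since $F_N$ and $F_r$ are positive, Theorem~\ref{real} extends to $\phi=F_N(\cdot,s)$ by monotone convergence. Combining it with \eqref{iter} and \eqref{lap}, we obtain for $\min y_j>\max|s_i|$,
\[\int F_r(b,-y)\,F_N(c,s)\,\Lambda(db,dc)
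=F_N(a,s)\int F_r(b,-y)\,F_N\big((b,0^{N-r}),s\big)\,L(db).\]

Fix $s$, and write $y=y_01^r-v$ with $y_0$ large and $v$ small. By \eqref{sym}, we have two positive measures in the variable $b$, each containing the factor $e^{-y_0p_1(b)}$, against which $F_r(b,v)$ has the same finite integral. By \eqref{dir} there is a constant $C>0$ such that, for $x>0$,
\[F_r\big(b,(x,0,\dots,0)\big)+F_r\big(b,(-x,0,\dots,0)\big)\ge C\,e^{x\max|b_j|/2}.\]
So both measures have exponential moments. Expanding in $v$, we see that they agree on all symmetric polynomials. Being carried by ordered vectors, they are equal:
\[\int_cF_N(c,s)\,\Lambda(db,dc)=F_N(a,s)\,F_N\big((b,0^{N-r}),s\big)\,L(db).\]

For $s=0$ this says that the first marginal of $\Lambda$ is $L$. Disintegrate $\Lambda$ with respect to this marginal. For $L$-almost every $b$, the conditional law of $c$ satisfies \eqref{prod} for all rational $s$, as required.
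\end{proof}

The measure $m_{a,b}$ is unique, because \eqref{prod} determines its symmetric moments. Since a vector of $\R^N$ has rank at most $N-1$, we obtain the following.

\begin{Corollary}
The product formula \eqref{prod} holds with a probability measure for all $a,b\in\R^N$ when $N=3$ and $\beta\ge1$, and when $N=4$ and $\beta\ge3$.
\end{Corollary}

We claim no novelty for $N=3$, a contraction of the compact case studied in~\cite{BZ}.

\section{The multiplicative case}\label{secmult}

Zonal polynomials satisfy $\E\,\Omega_\la(AHYH^{-1})=\Omega_\la(A)\,\Omega_\la(Y)$, where $H$ is uniform in the orthogonal group~\cite{Ja}. In rank two our method extends this property to Jack polynomials. We only have to evaluate $M_1$ at zero instead of infinity.

\begin{Theorem}
Let $0<\alpha\le2$ and $N\ge2$. Let $a$ have positive entries, and $y_1,y_2\ge1$. There is a compactly supported probability measure $m$ on $(0,\infty)^N$ such that for every $\la$,
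\[\Omega_\la(a)\,\Omega_\la(y_1,y_2,1^{N-2})=\int\Omega_\la(c)\,m(dc).\]
For $N=3$, by homogeneity, this covers any two positive arguments.
\end{Theorem}

\begin{proof}
We first assume that the $a_i$ are distinct, and consider $\Pi_k$ with $r=2$. Put $v_j=u_j(0)/u_{j-1}(0)$. Then $v_1=1+\sum\gamma_i/a_i$ and $v_1v_2=\prod c_i/a_i$.

The multiplicative Pieri formula is the $Q$-operator of~\cite{KMS}. It states that for one step with $\gamma_i=(v-1)a_iD_i$, where $D$ is a Dirichlet vector, $\E\,\Omega_\la(c)/\Omega_\la(a)$ depends only on $\la$ and $v$. Applying it twice, with \eqref{gam}, we see that the image under $(v_1,v_2)$ of
\begin{equation}\label{wt}
\frac{\Omega_\la(c)}{\Omega_\la(a)}\,(a_1\cdots a_N)^{-2k}\,d\Pi_k
\end{equation}
does not depend on $a$.

Let $\beta$ be an integer. The vectors $X_i=-M_1(a_i)/\big(a_iu_0'(a_i)\big)$ have zero determinant and a positive first entry, so they lie in $\mathcal N$. We have
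\begin{equation}\label{res}
\frac{M_1(z)}{u_0(z)}=I-\sum_i\frac{a_iX_i}{z-a_i},\qquad
T=\frac{M_1(0)}{u_0(0)}=I+\sum_iX_i .
\end{equation}
Let $y=(y_1,y_2)$ be the spectrum of $T$, so that $y_1,y_2\ge1$. The first entry of $T$ is $v_1$, and by \eqref{sep},
\begin{equation}\label{y}
y_1y_2=v_1v_2,\qquad y_1+y_2=v_1+v_2+v_1\Big\|\sum_i\frac{\ell_{1i}}{\si^1_i}\,\ta_{1i}\Big\|^2 .
\end{equation}
By \eqref{inv}, \eqref{diag} and \eqref{dir}, for $\phi$ as in Theorem~\ref{real},
\begin{equation}\label{mom}
\int\phi(c)\,v_1^n\,d\Pi_k=\int\phi(c)\,\E\,\Omega_{(n)}(y_1,y_2)\,d\Pi_k .
\end{equation}
For real $\beta>1$ we define $y$ by \eqref{y}, computing the norm as in \eqref{flight}. The possible values of $y$ are then the same as for $\beta=2$, and the proof of Theorem~\ref{real} extends \eqref{mom}.

Let $\nu_\la$ be the measure induced by \eqref{wt} on the variable $y$. By \eqref{mom}, its integral against $\Omega_{(n)}(y)\,g(y_1y_2)$ does not depend on $a$, for any bounded $g$ with bounded support. The functions $\Omega_{(n)}(y)(y_1y_2)^l$ span the symmetric polynomials, and the sets $\{y_1,y_2\ge1,\ y_1y_2\le C\}$ are compact. Hence $\nu_\la$ does not depend on $a$.

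Let $a\to1^N$. Taking determinants in \eqref{res}, we find that $u_2(z)$ approaches $(z-y_1)(z-y_2)(z-1)^{N-2}$, uniformly for bounded $y$. Therefore
\[\nu_\la=\Omega_\la(y_1,y_2,1^{N-2})\,\nu_0 .\]
For any $a$ with distinct entries, the conditional law of $c$ given $y$ is thus the required measure, for $\nu_0$-almost every $y$.

The measure $\nu_0$ has full support in $1\le y_1\le y_2$. Indeed, given $v_1,v_2>1$, let the weights $\gamma_i$ concentrate on $i=N$ at the first step, and on $i=1$ at the second. Then all $\ell_{1i}$ tend to zero, and $y$ tends to $(v_1,v_2)$ up to order. Finally $a_i\le c_i\le y_1y_2a_i$, so weak compactness extends the result to all $a$ and $y$.
\end{proof}

\section{Final remarks}\label{secrem}

Theorem~\ref{toda} holds for chains of any length. The restriction to rank three enters through Lemma~\ref{null}, which merges the vectors $W_l$ into a single one. In rank four the same operation would be needed for rank one matrices of size three, and we have no model for them when $\beta$ is general.

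The restriction $\beta\ge1$ comes from Gegenbauer's formula \eqref{geg}, which has no positive version below dimension one. In rank three, the non-integer values of $\beta$ between $1$ and $N-1$ are excluded because the law $B_{N-1}$ does not exist for them. We have no reason to think that positivity itself fails in these cases.

Lastly, our inversion concerns the continuous Pieri formula. A discrete analogue of Theorem~\ref{invert} would replace the signed sums of~\cite{JJ,LS} by positive ones. We do not know whether it exists.

\end{document}
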